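# Sharp boundary observability for waves with an inverse-square boundary potential on arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove boundary observability for wave equations with the potential $\sigma\operatorname{dist}(x,\partial\Omega)^{-2}$ and time-dependent lower-order terms. The result holds for every $\sigma<1/4$, with no convexity assumption on $\Omega$, in the classical observation time. For $\sigma<0$, part of the boundary suffices, and a negative Sobolev norm of the Neumann trace controls the energy. On the ball in dimension at least two, the Sobolev exponent is optimal for every $\sigma$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a bounded domain with boundary $\Gamma$ and outer unit normal $\mathbf n$. Put $d=\operatorname{dist}(\cdot,\Gamma)$. For $\sigma<1/4$ we consider
$$-\partial_t^2u+\Delta u+\frac{\sigma}{d^2}u+X\cdot\nabla_{t,x}u+Vu=0\quad\text{in }Q=(-T,T)\times\Omega. \tag{1.1}$$
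Set
$$\nu=\sqrt{\tfrac14-\sigma},\qquad q=1-2\nu,\qquad s_*=\begin{cases}q/3,&\sigma\le0,\\ q/2,&\sigma\ge0.\end{cases}$$
Then $\sigma=q(2-q)/4$, and $q$ has the sign of $\sigma$. We assume throughout:

* **Rough case, $\sigma>-3/4$.** $\Gamma$ is $C^4$, and $X,\ dV\in L^\infty(Q)$.
* **Smooth case, $\sigma\le-3/4$.** In addition, $\Gamma$ is $C^\infty$, and $X,\ dV$ are $C^\infty$ up to the boundary near $[-T,T]\times\Gamma$.

A *solution* is a function $u\in C([-T,T];H^1_0(\Omega))\cap C^1([-T,T];L^2(\Omega))$ satisfying (1.1). Its energy is $E[u](t)=\int_\Omega(|\nabla_{t,x}u|^2+|u|^2)\,dx$. On bounded $C^2$ domains one has the Hardy inequality $\frac14\|u/d\|^2\le\|\nabla u\|^2+C\|u\|^2$ for $u\in H^1_0$ [BM]. With Gronwall's lemma it gives
$$C^{-1}E[u](0)\le E[u](t)\le CE[u](0),\qquad |t|\le T. \tag{1.2}$$
By Lemma 5 below, every solution has a distributional Neumann trace
$$\mathcal Nu(t,x)=\lim_{y\downarrow0}y^{-1/2-\nu}\,u(t,x-y\mathbf n(x)).$$
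For the boundary admissible solutions of [ESV, JS], the trace used there equals $-2\nu\,\mathcal Nu$.

### Previous results

The known results concern the inequality $E[u](0)\le C\|\mathcal Nu\|^2_{L^2((-T,T)\times\Gamma)}$.

* Enciso, Shao and Vergara [ESV] proved it on the ball, for $n\ne2$, $-3/4<\sigma<0$ and large $T$. They asked for the optimal time, and whether part of the boundary suffices.
* Jena and Shao [JS] proved it for $-3/4<\sigma<0$ and large $T$, with rough $X,V$. They assume that $\Omega$ is foliated by uniformly convex level sets of a boundary defining function.
* Wei [W] proved it on the unit ball with $X=V=0$, for $n\geq2$, all $\sigma<0$ and all $T>1$. He also showed that it fails if $T<1$ or $0<\sigma<1/4$.

Guided by Gueye's one-dimensional results [G], Jena and Shao single out $1-q/2$ as the Sobolev order of the data at which $L^2$ observability and its converse could both hold. The related work [HKT] treats a different operator, whose tangential part degenerates at the boundary.

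### New results

For open $\Sigma\subset\mathbb R\times\Gamma$, let $\|f\|_{H^s(\Sigma)}\in[0,\infty]$ be the infimum of the $H^s(\mathbb R\times\Gamma)$ norms of the extensions of $f|_\Sigma$.

**Theorem 1.** *Let $\sigma<1/4$, $x_0\in\mathbb R^n$ and $T>\max_{\overline\Omega}|x-x_0|$. Let $\Sigma\subset(-T,T)\times\Gamma$ be an open set containing*
$$\mathcal K=\begin{cases}\{(t,x)\in\mathbb R\times\Gamma:\ |t|\le|x-x_0|,\ (x-x_0)\cdot\mathbf n(x)\ge0\},&\sigma<0,\\ \{(t,x)\in\mathbb R\times\Gamma:\ |t|\le|x-x_0|\},&\sigma\ge0.\end{cases}$$
*Then there is $C$ such that every solution of (1.1) satisfies*
$$E[u](0)\le C\,\|\mathcal Nu\|^2_{H^{s_*}(\Sigma)}. \tag{1.3}$$
*In the rough case, $C$ depends on $X,V$ only through a bound for $\|X\|_\infty+\|dV\|_\infty$.*

Let $A=-\Delta-\sigma d^{-2}$, with form domain $H^1_0(\Omega)$.

**Corollary 2.** *If moreover $\sigma<0$ and $X=V=0$, then with $r=1-q/3>1$,*
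$$\|A^{r/2}u(0)\|^2+\|A^{(r-1)/2}\partial_tu(0)\|^2\le C\|\mathcal Nu\|^2_{L^2(\Sigma)}. \tag{1.4}$$

**Theorem 3.** *Let $\Omega$ be the unit ball, $n\ge2$, $X=V=0$ and $\Sigma=(-T,T)\times\Gamma$, with any $T>0$. Then (1.3) fails for every exponent $s<s_*$. For $\sigma<0$, (1.4) fails for every $r>1-q/3$, in particular for $r=1-q/2$.*

Since $s_*<0$ when $\sigma<0$, Theorem 1 contains the observability inequalities of [ESV, JS, W]. It improves the theorem of [JS] in five ways.

1. There is no geometric assumption on $\Omega$.
2. Any $T$ larger than the circumradius of $\Omega$ works. On the ball this threshold is optimal, by finite speed of propagation.
3. For $\sigma<0$, part of the boundary suffices.
4. For $\sigma<0$, the $L^2$ norm is replaced by the weaker norm $H^{q/3}$.
5. All $\sigma<1/4$ are covered, with the optimal exponent.

We do not treat $\sigma=1/4$, and we claim optimality only on the ball.

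### Method

We use the classical weight $|x-x_0|^2-\gamma t^2$ and the classical Carleman multiplier (see [H, Ch. 28] and [BBE]). The use of two centres, and of an observation region outside a null cone, is as in [S].

The potential creates an error $d^{-3}|u|^2$ with no favourable sign. We control it one tangential frequency $\lambda$ at a time. With Carleman parameter $\tau$, the error matters only in a layer of width about $\min(\tau^{-1},\lambda^{-2/3})$. Here $\lambda^{-2/3}$ is the Airy scale, familiar from boundary trace estimates [T].

After rescaling this layer, the curvature of $\Gamma$ becomes a bounded perturbation, so its sign is irrelevant. What remains is a Bessel equation with an almost normal operator coefficient. We treat it by a second Carleman estimate, in the spirit of [AN].

## 2. The Neumann trace

We use Hardy's inequality for functions with values in a Hilbert space $H$:
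$$\int_0^Ly^{k-2}\|f\|^2\,dy\le\frac4{(k-1)^2}\int_0^Ly^k\|f'\|^2\,dy. \tag{2.1}$$
It holds if $k<1$ and $f(0)=0$, or if $k>1$ and $f(L)=0$.

**Lemma 4.** *Let $w\in H^1_0((0,2);H)$ and $\gamma\ge-\nu-\frac12$. Suppose that $F=w''+\sigma y^{-2}w$ and $y^{-\gamma}F$ belong to $L^2$.*

*(a) If $\gamma<\nu-1$, then $\|y^{-\gamma-2}w\|_{L^2}+\|y^{-\gamma-1}w'\|_{L^2}\lesssim\|y^{-\gamma}F\|_{L^2}$.*

*(b) If $\gamma>\nu-1$, then $\mathcal Nw=\lim_{y\downarrow0}y^{-1/2-\nu}w$ exists in $H$. If $\mathcal Nw=0$, the estimate in (a) holds.*

*Proof.* Put $\tilde w=y^{-1/2-\nu}w$. Then $(y^{1+2\nu}\tilde w')'=y^{1/2+\nu}F$, so
$$y^{1+2\nu}\tilde w'(y)=\int_0^ys^{1/2+\nu}F(s)\,ds. \tag{2.2}$$
There is no constant of integration, because $y^{1/2+\nu}\tilde w'=w'-(\frac12+\nu)w/y$ is in $L^2$ and $y^{-1/2-\nu}$ is not.

Hence $y^{\nu-\gamma-1/2}\|\tilde w'\|\le y^{-1}\int_0^ys^{-\gamma}\|F\|\,ds$. By (2.1),
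$$\int y^k\|\tilde w'\|^2\lesssim\|y^{-\gamma}F\|_{L^2}^2,\qquad k=2\nu-2\gamma-1.$$
In (a) we have $k>1$. In (b) we have $k<1$, so $\tilde w'$ is integrable and the limit exists. In both cases, apply (2.1) to $\tilde w$. ∎

Put $\theta=0$ in the rough case ($\nu<1$). In the smooth case ($\nu\ge1$), fix $\theta\in(\sqrt{\nu^2-1},\nu)$. In both cases
$$0\le\theta<\nu,\qquad\theta^2>\nu^2-1,\qquad\theta>\nu-1.$$

Near a point $p\in(-T,T)\times\Gamma$ we use coordinates $(y,z)$ centred at $p$. Here $y=d$, and $z\in\mathbb R^n$ consists of time and local coordinates of the nearest boundary point. Indices $i,j,k$ run over all coordinates, and $a,b$ over those of $z$.

These coordinates are $C^3$. The Minkowski metric $g=-dt^2+dx^2$ has $C^2$ components, with $g^{yy}=1$ and $g^{ya}=0$. Equation (1.1) becomes
$$\mathcal Pu:=\partial_y^2u+\partial_a(g^{ab}\partial_bu)+\sigma y^{-2}u+Y^j\partial_ju+Y_0\,u/y=0, \tag{2.3}$$
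with bounded $Y^j,Y_0$. In the smooth case the coordinates and $g^{ab},Y^j,Y_0$ are smooth.

A *cutoff* is a smooth function with compact support in the part $0\le y<1$ of the chart. We write $\chi\prec\chi_1$ if $\chi_1=1$ near $\operatorname{supp}\chi$.

**Lemma 5.** *There is $k=k(\nu,\theta)$, equal to $1$ in the rough case, such that for every solution $u$ and all cutoffs $\chi\prec\chi_1$, the trace $\mathcal N(\chi u)$ exists in $H^{-k}(\mathbb R^n)$ and*
$$\|y^{-\theta}\partial_y(\chi u)\|_{L^2_yH^{-k}_z}+\|y^{-\theta-1}\chi u\|_{L^2_yH^{-k}_z}\lesssim\|\chi_1u\|_{H^1}. \tag{2.4}$$

*Proof.* Let $\chi\prec\chi'\prec\chi_1$. By (2.3), $F=(\partial_y^2+\sigma y^{-2})(\chi u)$ equals $-\partial_ag^{ab}\partial_b(\chi u)$ plus a combination of $\partial_j(\chi'u)$ and $\chi'u/y$. The coefficients are bounded, and smooth in the smooth case. Thus $F\in L^2_yH^{-1}_z$. The rough case follows from (2.1) and Lemma 4(b) with $\gamma=0$.

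In the smooth case, let $(E_\gamma)$ be the statement (2.4) with $\gamma$ in place of $\theta$, for some $k$ and all cutoffs. It holds for $\gamma\le0$. It implies the corresponding bound for $y^{-\gamma}F$ in $L^2_yH_z^{-k-2}$. So by Lemma 4(a), $(E_\gamma)$ implies $(E_{\gamma+1})$ when $-1\le\gamma<\nu-1$. Since $\theta<\nu$, we reach $(E_\theta)$ in finitely many steps. Lemma 4(b) with $\gamma=\theta$ then gives the trace. ∎

## 3. A Bessel equation with an operator coefficient

Write $q_+=\max(q,0)$.

**Lemma 6.** *Let $L\ge1$ and $\varepsilon>0$. Let $B=B_1+iB_2$, where $B_1,B_2$ are bounded self-adjoint operators on $H$ with $\|[B_1,B_2]\|\le L$. Put $\mathcal L=\partial_s^2+\sigma s^{-2}+B$. Suppose that $w\in H^1((0,2);H)$, $w(0)=0$, $s^{-\theta}w'\in L^2$, and*
$$\|\mathcal Lw\|\le L(\|w\|+\|w'\|)+F(s),\qquad s^{-\theta}F\in L^2.$$
*Then*
$$\int_0^1s^{-2\theta}\|w'\|^2\le\varepsilon\int_1^2(\|w\|^2+\|w'\|^2)+C\int_0^2s^{-2\theta}F^2+C\,\Theta\,\|\mathcal Nw\|^2,$$
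*where $C=C(\nu,\theta,L,\varepsilon)$ and $\Theta=(1+\|B\|)^2$. If $B_2=0$, one may take $\Theta=(1+\|B\|)^{q_+/2}$.*

The trace exists by Lemma 4(b). The point of the lemma is that $C$ does not depend on $\|B\|$.

*Proof.* **Step 1: zero trace.** For $0<b\le1$ and $f\in C_c^\infty((0,2);H)$, put
$$\mathcal B_b(f)=\int\Big(4b\,s^{-b-1}\|f'\|^2+\big(4\sigma+4b\theta^2-b(b+1)(b+2)\big)s^{-b-3}\|f\|^2\Big)ds.$$
By (2.1), $\mathcal B_b(f)\gtrsim\int s^{-b-1}(\|f'\|^2+s^{-2}\|f\|^2)$ provided that $b(b+2)+4\sigma+4b\theta^2>0$. At $b=1$ this number is $4(1+\theta^2-\nu^2)>0$. Fix $b=a\in(0,1)$ for which it is still positive.

For $M\ge1$ let
$$\psi=-\theta\log s-\frac{Ms^{1-a}}{1-a},\qquad\kappa=-\psi'=\frac\theta s+Ms^{-a}.$$
The symmetric and antisymmetric parts of $e^\psi\mathcal Le^{-\psi}$ are
$$\mathcal S=\partial_s^2+\kappa^2+\sigma s^{-2}+B_1,\qquad\mathcal A=2\kappa\partial_s+\kappa'+iB_2.$$
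Using $\kappa'<0$ and $\kappa^2\ge\theta^2s^{-2}+M^2s^{-2a}$, we get
$$\begin{aligned}\|(\mathcal S+\mathcal A)f\|^2_{L^2}\ge\langle[\mathcal S,\mathcal A]f,f\rangle&\ge\int\Big(-4\kappa'\|f'\|^2+(\kappa'''-4\kappa'\kappa^2+4\sigma\kappa s^{-3}-L)\|f\|^2\Big)\\&\ge\theta\mathcal B_1(f)+M\mathcal B_a(f)+\int(4aM^3s^{-3a-1}-L)\|f\|^2.\end{aligned}$$
For $M\ge M_0(L)$ this is at least $cM\int(\|f'\|^2+(1+\kappa^2)\|f\|^2)$. With $f=e^\psi W$ we obtain
$$M\int e^{2\psi}(\|W\|^2+\|W'\|^2)\le C_0\int e^{2\psi}\|\mathcal LW\|^2, \tag{3.1}$$
where $C_0\ge1$ depends only on $\nu,\theta$.

Let $\mathcal W$ be the class of $W\in H^1_0((0,2);H)$ that vanish near $s=2$ and satisfy $s^{-\theta}W',\ s^{-\theta}\mathcal LW\in L^2$. If $W\in\mathcal W$ and $\mathcal NW=0$, Lemma 4(b) shows that $s^{-\theta-2}W$, $s^{-\theta-1}W'$ and $s^{-\theta}W''$ are in $L^2$. Cutting off near $0$ and mollifying extends (3.1) to such $W$.

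**Step 2: nonzero trace.** We claim that every $W\in\mathcal W$, with $N=\mathcal NW$, satisfies
$$M\int e^{2\psi}(\|W\|^2+\|W'\|^2)\le4C_0\int e^{2\psi}\|\mathcal LW\|^2+C_M\Theta\|N\|^2. \tag{3.2}$$
Fix a smooth $0\le\eta\le1$ that equals $1$ on $[0,3/2]$ and vanishes near $2$. Apply (3.1) to $W-\eta s^{1/2+\nu}N$. Since $\theta<\nu$, this gives (3.2) with $\Theta=(1+\|B\|)^2$.

Now let $B$ be self-adjoint. Split $H$ into the spectral subspaces $|B|\le k^2$, $B>k^2$ and $B<-k^2$, where $k=k(M)\ge1$ is chosen below. It suffices to prove (3.2) on each of them. The first is covered by the previous paragraph.

On the second, let $j(r)=2^\nu\Gamma(1+\nu)\,r^{1/2}J_\nu(r)$. It solves $j''+\sigma r^{-2}j+j=0$, and $j\sim r^{1/2+\nu}$ at $0$. Also $|j'(r)|\lesssim r^{\nu-1/2}$ for $r\le1$, and $|j'(r)|\lesssim1$ for $r\ge1$. Therefore
$$\big|\partial_s\big(\Lambda^{-1/2-\nu}j(s\Lambda)\big)\big|\lesssim s^{\nu-1/2}\Lambda^{q_+/2}\qquad(\Lambda\ge1,\ 0<s\le2).$$
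Take $\Lambda=B^{1/2}$. Then $W_0=\Lambda^{-1/2-\nu}j(s\Lambda)N$ solves $\mathcal LW_0=0$ and has trace $N$. Applying (3.1) to $W-\eta W_0$ gives (3.2).

On the third, put $f=e^\psi W\in H^1_0$. Since $\theta^2+\sigma<1/4$ and $a<1$, we have $\kappa^2+\sigma s^{-2}\le\frac{1-c}4s^{-2}+C_M$ for some $c>0$. If $k^2\ge2C_M$, then (2.1) gives
$$-\operatorname{Re}\int\langle e^\psi\mathcal LW,f\rangle=\int\Big(\|f'\|^2-(\kappa^2+\sigma s^{-2})\|f\|^2-\langle Bf,f\rangle\Big)\ge\int\Big(c\|f'\|^2+\frac{k^2}2\|f\|^2\Big).$$
So $\int\|f'\|^2\lesssim k^{-2}\int e^{2\psi}\|\mathcal LW\|^2$. The left side of (3.2) is at most $C_M'\int\|f'\|^2$. Taking $k$ large proves (3.2).

**Step 3.** Apply (3.2) to $W=\eta w$. We have
$$\|\mathcal LW\|\le L(\|W\|+\|W'\|)+F+CL\,\mathbf 1_{[3/2,2]}(\|w\|+\|w'\|).$$
The first term is absorbed when $M$ is large compared with $L^2$. On $(0,1)$ we have $e^\psi\ge s^{-\theta}e^{-M/(1-a)}$. On $[3/2,2]$ we have $e^\psi\le e^{-M(3/2)^{1-a}/(1-a)}$. Choosing $M$ large in terms of $L$ and $\varepsilon$ finishes the proof. ∎

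## 4. The Carleman estimate at one frequency

Let $p\in(-T,T)\times\overline\Omega$. A real $C^3$ function $\phi$ near $p$, smooth in the smooth case, is a *weight at $p$* if for some constant $\alpha>0$
$$\nabla^2\phi-\alpha g\ \text{ is positive definite at }p,\qquad g(\nabla\phi,\nabla\phi)(p)>0. \tag{4.1}$$
Here $\nabla$ refers to the Minkowski metric. If $p$ is a boundary point, we also require $\partial_y\phi(p)\ne0$.

Let $p$ be a boundary point. Put $Z=\nabla\phi$, $\omega=g(Z,Z)$ and $c_0=|Z^y(p)|/2$. Modify $g^{ab},Z^j,\omega$ outside a small neighbourhood of $p$ so that they are defined on $\{y\ge0\}$, are constant outside a compact set, and satisfy $|Z^y|\ge c_0$. Define
$$P_\tau=\partial_y^2+\sigma y^{-2}+\partial_ag^{ab}\partial_b+\tau^2\omega-2\tau Z,\qquad\nabla_\tau v=(\partial v,\ \tau v,\ v/y).$$
For a solution $u$ and a cutoff $\chi$ supported close to $p$, (2.3) shows that $v=e^{\tau\phi}\chi u$ satisfies
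$$P_\tau v=\mathbf a\cdot\nabla_\tau v+e^{\tau\phi}[\mathcal P,\chi]u. \tag{4.2}$$
The coefficient $\mathbf a$ is bounded, independent of $\tau$, and smooth in the smooth case.

Integrals are taken with respect to $dy\,dz$, and $\|\cdot\|$ is the $L^2$ norm. Constants do not depend on $\tau,\lambda,\mu$ unless a subscript says so.

Let $\tau\geq1$ and $\lambda\in\{\tau,2\tau,4\tau,\dots\}$. Put
$$\mu_\lambda=\max(\tau,\lambda^{2/3}),\qquad\varpi_\lambda(y)=\max\big(1,(\mu_\lambda y)^{-\theta}\big).$$
A small $r_0\in(0,1)$ is fixed below. A *$\lambda$-block* is a function $v\in H^1_0(\{y>0\})$ such that:

* $v=0$ for $y>r_0$, and $P_\tau v\in L^2$;
* the Fourier transform of $v$ in $z$ is supported in $|\zeta|\le2\lambda$, and also in $|\zeta|\ge\lambda/2$ if $\lambda>\tau$.

For a block, $\lambda\|v\|\le2\|\nabla_\tau v\|$, and $v\in H^2$ away from $y=0$.

### The multiplier identity

Let $\tilde Z$ be a real vector field, bounded in $C^2$, with $\tilde Z^y=0$ near $y=0$. Put $m=\frac12\partial_j\tilde Z^j-\alpha$ and $\mathcal Mv=\tilde Zv+mv$. For a block $v$, integration by parts gives $-\operatorname{Re}\langle(P_\tau+2\tau Z)v,\mathcal Mv\rangle=\int\mathcal I$, where
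$$\begin{aligned}\mathcal I={}&\operatorname{Re}\Big[\big(g^{ij}\partial_j\tilde Z^k-\tfrac12\tilde Zg^{ik}-\alpha g^{ik}\big)\partial_iv\,\partial_k\bar v\Big]+\tau^2\big(\tfrac12\tilde Z\omega+\alpha\omega\big)|v|^2\\&+\operatorname{Re}\big(g^{ij}\partial_im\,\partial_jv\,\bar v\big)-\sigma\big(\tilde Z^yy^{-3}-\alpha y^{-2}\big)|v|^2.\end{aligned}$$
To justify this, integrate over $y>\epsilon$. For small $\epsilon$ the only boundary term is $O_{\lambda,\tilde Z}(\|v_y(\epsilon)\|_{L^2_z}\|v(\epsilon)\|_{L^2_z})$. It tends to zero along a sequence, because $v_y,\ v/y\in L^2$.

Since $2\operatorname{Re}\langle Zv,\mathcal Mv\rangle=\|Zv\|^2+\|\mathcal Mv\|^2-\|\mathcal Mv-Zv\|^2$, we obtain
$$\int\big(\mathcal I-\tau|\mathcal Mv-Zv|^2\big)+\tau\|Zv\|^2\le\frac1{4\tau}\|P_\tau v\|^2. \tag{4.3}$$

With $Z$ in place of $\tilde Z$, the first line of $\mathcal I$ equals, near $p$,
$$(\nabla^2\phi-\alpha g)(\nabla v,\nabla\bar v)+\tau^2\big(\nabla^2\phi(Z,Z)+\alpha g(Z,Z)\big)|v|^2.$$
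By (4.1), this is at least $c(|\partial v|^2+\tau^2|v|^2)$ on $\{y\le2r_0,\ |z|\le2r_0\}$ if $r_0$ is small. Fix such an $r_0$, with the coefficients unmodified on this set and $\alpha r_0\le c_0/2$.

### The estimate outside the layer

For a block $v$ put
$$\mathcal R(v)=\tau^{-1}\|P_\tau v\|^2+\int_{|z|>2r_0}|\nabla_\tau v|^2.$$

**Lemma 7.** *There is $\tau_0$ such that for $\tau\ge\tau_0$, every $\lambda$-block $v$ and every $\mu\ge\mu_\lambda$,*
$$\mathcal E:=\|\nabla_\tau v\|^2+\tau\|v/y\|^2+\frac1\mu\int_{y>1/\mu}\frac{|v_y|^2}{y^2}\ \lesssim\ \mathcal R(v)+\mu\int_{y<1/\mu}|v_y|^2+\int_{y>1/\mu}\frac{|v|^2}{y^3}. \tag{4.4}$$
*If $\sigma<0$ and $Z^y>0$, then $\|\nabla_\tau v\|^2\lesssim\mathcal R(v)$.*

*Proof.* Let $\rho$ be smooth, with $\rho=0$ on $[0,\frac12]$ and $\rho=1$ on $[1,\infty)$. For a small fixed $\delta>0$, use (4.3) with
$$\tilde Z^a=Z^a,\qquad\tilde Z^y=\rho(\mu y)\,(Z^y+h),\qquad h(y)=-\frac{\delta}{\mu y}.$$

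*The region $y>1/\mu$.* Here $\tilde Z=Z+h\partial_y$, with $|h|\le\delta$ and $h'=\delta/(\mu y^2)$. The term $h\partial_y$ changes the first line of $\mathcal I$ by
$$h'|v_y|^2+O(\delta)(|\partial v|^2+\tau^2|v|^2).$$
The function $m-h'/2$ is bounded in $C^1$, and $h''=-2h'/y$. Also $\tau\le\mu$. Hence
$$\begin{aligned}|g^{ij}\partial_im\,\partial_jv\,\bar v|&\le C|v||\partial v|+\tfrac14h'|v_y|^2+\delta y^{-3}|v|^2,\\ \tau|\mathcal Mv-Zv|^2=\tau|hv_y+mv|^2&\le2\delta h'|v_y|^2+C\tau|v|^2+\delta^2y^{-3}|v|^2.\end{aligned}$$
For small $\delta$, large $\tau$ and $|z|\le2r_0$, it follows that
$$\mathcal I-\tau|\mathcal Mv-Zv|^2\ge c(|\partial v|^2+\tau^2|v|^2)+\tfrac12h'|v_y|^2-\big[\sigma(Z^y+h-\alpha y)+2\delta\big]\frac{|v|^2}{y^3}. \tag{4.5}$$
For $|z|>2r_0$ the same holds with $c$ replaced by $-C$.

*The region $y<1/\mu$.* Here $\tilde Z$ and its first derivatives are $O(1)$, except that $\partial_y\tilde Z^y=O(\mu)$. Also $m,\partial_zm=O(\mu)$, $\partial_ym=O(\mu^2)$ and $\tilde Z^yy^{-3}=O(\mu^3)$. Thus
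$$|\mathcal I|+\tau|\mathcal Mv-Zv|^2+|\nabla_\tau v|^2\lesssim\mu|v_y|^2+|\partial_zv|^2+\mu y^{-2}|v|^2.$$
We have $\|\partial_zv\|_{L^2_z}\le2\lambda\|v\|_{L^2_z}$ and $\lambda^2\le\mu^3\le\mu y^{-2}$. By (2.1), the integral over this region is $O(\mu\int_{y<1/\mu}|v_y|^2)$.

*The term $\tau\|v/y\|^2$.* The identity $\int y^{-1}Z|v|^2=\int(Z^yy^{-2}-y^{-1}\partial_jZ^j)|v|^2$ and the bound $|Z^y|\ge c_0$ give $\|v/y\|\lesssim\|Zv\|+\|v\|$. Together with (4.3), these estimates prove (4.4).

Now let $\sigma<0$ and $Z^y\ge c_0$. For small $\delta$ the bracket in (4.5) is negative, so the last term of (4.4) can be omitted. Since $\nu>1/2$, Lemma 4(a) with $\gamma=-1/2$ gives $y^{-1/2}v_y\in L^2$. Hence $\mu\int_{y<1/\mu}|v_y|^2\to0$ as $\mu\to\infty$, which proves the last assertion. ∎

### Closing the estimate in the layer

We use the elementary commutator bound on $L^2(\mathbb R^n)$
$$\|[a,\beta(D_z/\lambda)]\|\le C_\beta\,\lambda^{-1}\|\partial_za\|_\infty,\qquad\beta\in C_c^\infty. \tag{4.6}$$
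It follows by estimating the integral kernel.

**Lemma 8.** *Let $\tau\ge\tau_0$, and let $v$ be a $\lambda$-block with $\varpi_\lambda v_y,\ \varpi_\lambda P_\tau v\in L^2$. Then*
$$\|\varpi_\lambda\nabla_\tau v\|^2\lesssim\mathcal R(v)+\mu_\lambda^{-1}\|\varpi_\lambda P_\tau v\|^2+C_\tau\lambda^{2s_*}\|\mathcal Nv\|^2_{L^2_z}. \tag{4.7}$$

*Proof.* Write $\mu=\mu_\lambda$ and $\varpi=\varpi_\lambda$. For $K\ge1$ put
$$\ell=K/\mu,\qquad J=\mu\int_{y<\ell}\varpi^2|v_y|^2.$$

**Step 1: reduction to $J$.** By (2.1), $\int_{1/\mu<y<\ell}y^{-3}|v|^2\le4J$. For $y>\ell$ we have $y^{-3}\le K^{-1}\tau y^{-2}$ if $\mu=\tau$, and $y^{-3}\le K^{-3}\lambda^2$ if $\mu=\lambda^{2/3}$. In both cases
$$\int_{y>\ell}y^{-3}|v|^2\le4K^{-1}\mathcal E. \tag{4.8}$$
Fix $K$ so large that this term is absorbed in (4.4). Then
$$\mathcal E\lesssim\mathcal R(v)+J. \tag{4.9}$$
From now on constants may depend on $K$.

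**Step 2: rescaling.** Let $R(y)=\partial_ag^{ab}\partial_b+\tau^2\omega-2\tau Z^a\partial_a$, acting in $z$ at height $y$. Let $\tilde\Pi=\tilde\beta(D_z/\lambda)$, where $\tilde\beta\in C_c^\infty$ is real and equals $1$ on $|\zeta|\le2$. On $H=L^2(\mathbb R^n)$ put
$$B=\ell^2\,\tilde\Pi R(0)\tilde\Pi,\qquad w(s)=v(\ell s,\cdot).$$
Since $\tilde\Pi v=v$,
$$\mathcal Lw=\ell^2\tilde\Pi(P_\tau v)(\ell s)+2\tau\ell\,\tilde\Pi Z^yw'-\ell^2\tilde\Pi\big(R(\ell s)-R(0)\big)\tilde\Pi w.$$
Here $\tau\ell\le K$. For $s\le2$ the last operator has norm $\lesssim\ell^3\lambda^2\le K^3$.

The operator $B$ is $\ell^2\lambda^2$ times a finite sum of products $\beta(D_z/\lambda)\,a\,\beta'(D_z/\lambda)$, with $\beta,\beta'\in C_c^\infty$ and $a$ bounded in $C^1$. The first two terms of $R(0)$ are symmetric, so $B_2=(B-B^*)/2i$ is $\ell^2\tau\lambda$ times such a sum. By (4.6), two such products commute up to $O(1/\lambda)$. Therefore
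$$\|[B_1,B_2]\|=\|[B,B_2]\|\lesssim\ell^4\tau\lambda^2\le K^4.$$
So Lemma 6 applies, with $L$ independent of $\tau$ and $\lambda$.

If $\lambda>\tau^3$, the part of $B$ coming from $-2\tau Z^a\partial_a$ has norm $\lesssim\ell^2\tau\lambda\le K^2$. In that case we move this part to the error term. The remaining $B$ is self-adjoint.

**Step 3: absorption.** We have $\mathcal Nw=\ell^{1/2+\nu}\mathcal Nv$. Multiplying the conclusion of Lemma 6 by $\ell^{-2}$ gives
$$J\le C\varepsilon\,\mu\int_{\ell<y<2\ell}\big(|v_y|^2+\mu^2|v|^2\big)+C_\varepsilon\mu^{-1}\|\varpi P_\tau v\|^2+C_\varepsilon\Theta\,\ell^{-q}\|\mathcal Nv\|^2.$$
By (4.8) and the definition of $\mathcal E$, the first term is at most $C\varepsilon\mathcal E$. For small fixed $\varepsilon$ it is absorbed by means of (4.9).

If $\lambda\le\tau^3$, then $\Theta\ell^{-q}\le C_\tau\lambda^{2s_*}$ trivially. If $\lambda>\tau^3$, then $\ell=K\lambda^{-2/3}$, and the self-adjoint case of Lemma 6 gives
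$$\Theta\,\ell^{-q}\lesssim(\ell\lambda)^{q_+}\ell^{-q}\lesssim\lambda^{2s_*}.$$
Thus $\mathcal E+J$ is bounded by the right side of (4.7).

Finally, $\varpi=1$ for $y>1/\mu$, and $\tau^2\le\lambda^2\le\mu y^{-2}$ for $y<1/\mu$. So (2.1) gives $\|\varpi\nabla_\tau v\|^2\lesssim\mathcal E+J$. ∎

## 5. Summing the frequencies

Choose real $\beta_0,\beta_1\in C_c^\infty$, supported in $|\zeta|\le2$ and $\frac12\le|\zeta|\le2$ respectively, such that the operators
$$\Pi_\tau=\beta_0(D_z/\tau),\qquad\Pi_\lambda=\beta_1(D_z/\lambda)\quad(\lambda=2\tau,4\tau,\dots)$$
satisfy $\sum_\lambda\Pi_\lambda^2=1$. For $r\ge0$ define
$$\|f\|_{(r)}^2=\sum_\lambda\lambda^{-2r}\|\varpi_\lambda\Pi_\lambda f\|^2.$$
In the rough case we use only $r=0$, and then this is the $L^2$ norm. In general $\|f\|\le\|f\|_{(0)}$, and $\|f\|_{(r)}$ is comparable, uniformly in $\tau$, to the $L^2$ norm of
$$(\tau+|\zeta|)^{-r}\big(1+y^{-\theta}(\tau+|\zeta|^{2/3})^{-\theta}\big)\hat f(y,\zeta).$$
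So the norms for different $\tau$ are equivalent. For $\tau\ge\tau_0$ they are bounded by a fixed multiple of the norm for $\tau_0$.

**Lemma 9.** *Uniformly in $\tau$, and for some $k=k(r,\theta)$,*
$$\|af\|_{(r)}\lesssim\|a\|_{C^k}\|f\|_{(r)},\qquad\sum_\lambda\lambda^{-2r}\|\varpi_\lambda[P_\tau,\Pi_\lambda]v\|^2\lesssim\|\nabla_\tau v\|_{(r)}^2. \tag{5.1}$$
*In the rough case, $\|a\|_{C^k}$ can be replaced by $\|a\|_\infty$. The second bound also holds with $\theta$ replaced by $0$. If $v$ is supported in $|z|\le r_0$, then*
$$\sum_\lambda\mathcal R(\Pi_\lambda v)\lesssim\tau^{-1}\big(\|P_\tau v\|^2+\|\nabla_\tau v\|^2\big). \tag{5.2}$$

*Proof.* Fix $y$, and put $\varrho=\min(\lambda/\lambda',\lambda'/\lambda)$. The ratio of the weights $\lambda^{-r}\varpi_\lambda(y)$ at $\lambda$ and $\lambda'$ is at most $\varrho^{-r-\theta}$.

If $\varrho\le1/8$, only frequencies of $a$ above $\max(\lambda,\lambda')/4$ contribute to $\Pi_\lambda a\Pi_{\lambda'}$. Hence
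$$\|\Pi_\lambda a\Pi_{\lambda'}\|\lesssim\|a\|_{C^k}\max(\lambda,\lambda')^{-k}. \tag{5.3}$$
Write $f=\sum\Pi_{\lambda'}\Pi_{\lambda'}f$. Schur's test with $k>r+\theta$ gives the first bound.

Next,
$$[P_\tau,\Pi_\lambda]v=\big([g^{ab},\partial_a\Pi_\lambda]+(\partial_ag^{ab})\Pi_\lambda\big)\partial_bv+\tau[\omega,\Pi_\lambda]\,\tau v-2\tau[Z^j,\Pi_\lambda]\partial_jv.$$
This has the form $T_\lambda\nabla_\tau v$. If the coefficients are $C^k$, then (4.6), (5.3) and $\tau\le\lambda$ give $\|T_\lambda\Pi_{\lambda'}\|\lesssim\varrho^{k-1}$. Schur's test applies when $k-1>r+\theta$. In the rough case $k=2$ suffices.

For (5.2), take a smooth $a(z)$ equal to $0$ on $|z|\le r_0$ and to $1$ on $|z|\ge2r_0$. Then $a\nabla_\tau\Pi_\lambda v=[a,\Pi_\lambda]\nabla_\tau v$ has norm $O(\lambda^{-1}\|\nabla_\tau v\|)$. Sum the squares, and use the commutator bound with $r=\theta=0$. ∎

**Proposition 10.** *Let $\phi$ be a weight at a boundary point $p$, and let $\chi\prec\chi_1$ be cutoffs supported in $\{y<r_0,\ |z|<r_0\}$. For a solution $u$, put $v=e^{\tau\phi}\chi u$ and $f=[\mathcal P,\chi]u$.*

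*(a) If $\sigma<0$ and $\partial_y\phi(p)>0$, then $\|\nabla_\tau v\|\lesssim\tau^{-1/2}\|e^{\tau\phi}f\|$ for all large $\tau$.*

*(b) For any $\sigma<1/4$ and either sign of $\partial_y\phi(p)$, suppose that $\chi_1\mathcal Nu\in H^{s_*}$. Then, at $\tau=\tau_0$,*
$$\|\nabla_\tau(\chi u)\|_{(0)}\lesssim\|\chi_1u\|_{H^1}+\|\chi_1\mathcal Nu\|_{H^{s_*}}, \tag{5.4}$$
*and for all large $\tau$,*
$$\|\nabla_\tau v\|_{(0)}\lesssim\tau^{-1/2}\|e^{\tau\phi}f\|_{(0)}+C_\tau\|\chi\mathcal Nu\|_{H^{s_*}}. \tag{5.5}$$

*In the rough case, the constants and the threshold for $\tau$ are uniform for bounded $X$ and $dV$.*

*Proof.* By (4.2) and Lemma 9, each $\Pi_\lambda v$ is a $\lambda$-block.

(a) Sum the last assertion of Lemma 7 over $\lambda$, and use (5.2) and (4.2). For large $\tau$, the term $\tau^{-1}\|\nabla_\tau v\|^2$ is absorbed.

(b) In the rough case, (5.4) is Hardy's inequality, and each $\Pi_\lambda v$ satisfies the hypotheses of Lemma 8.

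In the smooth case, let $(A_r)$ be the statement (5.4) with $\|\cdot\|_{(r)}$ on the left, for all pairs of cutoffs. By Lemma 5 it holds for large integers $r$. By (4.2) and (5.1), this already shows that each $\Pi_\lambda v$ satisfies the hypotheses of Lemma 8, for every $\tau\geq\tau_0$.

Take $\tau=\tau_0$. Multiply (4.7) for $\Pi_\lambda v$ by $\lambda^{-2r}$, and sum. Since $\mu_\lambda^{-1}\le\lambda^{-2/3}$, Lemma 9 gives
$$\|\nabla_\tau v\|_{(r)}\lesssim\|P_\tau v\|+\|\nabla_\tau v\|+\|P_\tau v\|_{(r+1/3)}+\|\nabla_\tau v\|_{(r+1/3)}+\|\mathcal Nv\|_{H^{s_*}}.$$
Let $\chi\prec\chi'\prec\chi_1$. Both $P_\tau v$ and $\nabla_\tau v$ are combinations, with smooth coefficients, of the components of $\nabla_\tau(\chi'u)$. Conversely, $\nabla_\tau(\chi u)$ is such a combination of the components of $\nabla_\tau v$. Also $\mathcal Nv=e^{\tau\phi}\chi\mathcal Nu$. So $(A_{r+1/3})$ implies $(A_r)$, and (5.4) follows in finitely many steps.

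In both cases we now know that $\|\nabla_\tau v\|_{(0)}<\infty$ for every $\tau$. Sum (4.7) again, this time using $\mu_\lambda^{-1}\le\tau^{-1}$:
$$\|\nabla_\tau v\|_{(0)}^2\lesssim\tau^{-1}\big(\|P_\tau v\|^2_{(0)}+\|\nabla_\tau v\|_{(0)}^2\big)+C_\tau\|\mathcal Nv\|^2_{H^{s_*}}.$$
Insert (4.2) and absorb to get (5.5). ∎

At an interior point $p$, the estimate in (a) holds for $\chi$ supported close to $p$, with $\nabla_\tau v=(\partial v,\tau v)$. This is the classical Carleman estimate. To prove it, treat the locally bounded potential as a lower-order term. Then use (4.3) in Cartesian coordinates with $\sigma=0$ and $\tilde Z=Z$, after mollifying $v$.

## 6. Proof of Theorem 1 and Corollary 2

Suppose that (1.3) fails. Then there are solutions $u_k$ with
$$E[u_k](0)=1,\qquad\|\mathcal Nu_k\|_{H^{s_*}(\Sigma)}\to0.$$
In the rough case we allow $X$ and $dV$ to depend on $k$ within a bounded set of $L^\infty$. This gives the stated uniformity. By (1.2), the $u_k$ are bounded in $H^1(Q)$.

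Let $\mathcal F$ be the set of points of $(-T,T)\times\overline\Omega$ that have no neighbourhood $O$ with $\|u_k\|_{H^1(O\cap Q)}\to0$. It is relatively closed.

**Claim.** *Let $\phi$ be a weight at $p$, with $\phi(p)=0$ and with $\phi<0$ on $\mathcal F\setminus\{p\}$ near $p$. Suppose that one of the following holds:*

1. *$p$ is an interior point;*
2. *$p$ is a boundary point, $\sigma<0$ and $\partial_y\phi(p)>0$;*
3. *$p\in\Sigma$.*

*Then $p\notin\mathcal F$.*

*Proof.* Take a cutoff $\chi$ with small support, equal to $1$ near $p$. Put $f_k=[\mathcal P,\chi]u_k$. There is $\delta>0$ such that $\phi\le-4\delta$ on the compact set $\mathcal F\cap\operatorname{supp}\partial\chi$. Let $\vartheta$ be a smooth function of $\phi$, equal to $1$ where $\phi\ge-2\delta$ and to $0$ where $\phi\le-3\delta$.

Consider case 3. The functions $\vartheta f_k$ are supported in a fixed compact set disjoint from $\mathcal F$. Apply (5.4) with cutoffs that equal $1$ near this set and are supported away from $\mathcal F$. This gives $\|e^{\tau\phi}\vartheta f_k\|_{(0)}\to0$ for each fixed $\tau$.

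By (5.4), $\|f_k\|_{(0)}$ is also bounded uniformly in $k$ and $\tau\geq\tau_0$. So (5.1) gives, for a fixed $N$,
$$\|e^{\tau\phi}(1-\vartheta)f_k\|_{(0)}\lesssim\tau^Ne^{-2\tau\delta}.$$
Let $O$ be a neighbourhood of $p$ on which $\chi=1$ and $\phi>-\delta$. Letting $k\to\infty$ in (5.5) with $\tau$ fixed, we obtain
$$\limsup_{k\to\infty}\|u_k\|_{H^1(O\cap Q)}\lesssim\tau^Ne^{-\tau\delta}.$$
Now let $\tau\to\infty$. This shows that $p\notin\mathcal F$.

In cases 1 and 2, argue in the same way with $L^2$ norms, using Proposition 10(a) or its interior version. There $\|f_k\|\lesssim1$ and $\|\vartheta f_k\|\to0$ follow directly from the $H^1$ bound and the definition of $\mathcal F$. ∎

For $x_1\in\mathbb R^n$ and $0<\gamma<1$ put
$$\varphi(t,x)=\tfrac12\big(|x-x_1|^2-\gamma t^2\big).$$
By compactness, the following hold whenever $(x_1,\gamma)$ is close enough to $(x_0,1)$.

* The set $\{\varphi\ge0\}\cap(\mathbb R\times\overline\Omega)$ is a compact subset of $(-T,T)\times\overline\Omega$.
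* Each point of $\mathbb R\times\Gamma$ with $\varphi\ge0$ lies in $\Sigma$, unless $\sigma<0$ and $\partial_y\varphi=-(x-x_1)\cdot\mathbf n>0$ there.

We show that $\varphi\le0$ on $\mathcal F$. If not, $\varphi|_{\mathcal F}$ attains a positive maximum at some $p$. For $\gamma<\alpha<1$,
$$\nabla^2\varphi-\alpha g=(1-\alpha)\,dx^2+(\alpha-\gamma)\,dt^2$$
is positive definite. Moreover $g(\nabla\varphi,\nabla\varphi)=|x-x_1|^2-\gamma^2t^2\ge2\varphi>0$ at $p$. Put
$$\phi=\varphi-\varphi(p)-\epsilon|(t,x)-p|^2-\epsilon d,$$
omitting the last term if $p$ is interior.

For small $\epsilon>0$, (4.1) still holds. At a boundary point, $\partial_y\phi(p)=\partial_y\varphi(p)-\epsilon$ is then nonzero, and it is positive if $\partial_y\varphi(p)>0$. Also $\phi(p)=0$, and $\phi<0$ on $\mathcal F\setminus\{p\}$. The Claim gives $p\notin\mathcal F$, a contradiction.

Thus $\mathcal F\cap\{t=0\}\subset\{(0,x_1)\}$. Using two different points $x_1$, we conclude that $\mathcal F\cap\{t=0\}=\emptyset$. By compactness, $u_k\to0$ in $H^1((-\delta,\delta)\times\Omega)$ for some $\delta>0$. This contradicts (1.2) and proves Theorem 1. ∎

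**Proof of Corollary 2.** Assume that $\mathcal Nu\in L^2(\Sigma)$, and extend $u$ to all times. Choose an open set $\Sigma'\supset\mathcal K$ and $\delta>0$ such that the time translates of $\Sigma'$ by at most $3\delta$ lie in $\Sigma$.

Let $\rho\in C_c^\infty(-\delta,\delta)$ be real and even, with integral $1$. Define $h$ by $\hat h=\langle\cdot\rangle^{-s_*}*|\hat\rho|^2$. Then $h$ is supported in $[-2\delta,2\delta]$, $\hat h$ is even, and $\hat h(\xi)\asymp\langle\xi\rangle^{-s_*}$. For $0<\epsilon<1$, define $h_\epsilon\in C_c^\infty(-3\delta,3\delta)$ by $\hat h_\epsilon(\xi)=\hat h(\xi)\hat\rho(\epsilon\xi)$.

The time convolution $u_\epsilon=h_\epsilon*u=\hat h_\epsilon(A^{1/2})u$ is a solution. On $\Sigma'$ we have $\mathcal Nu_\epsilon=h_\epsilon*(\mathbf 1_\Sigma\mathcal Nu)$. Since $s_*<0$, the norm of $H^{s_*}(\mathbb R\times\Gamma)$ is dominated by that of $H^{s_*}(\mathbb R;L^2(\Gamma))$. So Theorem 1, applied with $\Sigma'$, gives
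$$E[u_\epsilon](0)\lesssim\|\mathcal Nu\|^2_{L^2(\Sigma)}$$
uniformly in $\epsilon$. Let $\epsilon\to0$ and apply Fatou's lemma in the spectral representation of $A$. This gives (1.4) with $r=1-s_*$. ∎

## 7. Proof of Theorem 3

On the ball, take a normalized eigenfunction of $A$ with eigenvalue $k^2$, of the form $|x|^{-(n-1)/2}f(1-|x|)\,Y_m$. Here $Y_m$ is a normalized spherical harmonic of degree $m$, $\int_0^1|f|^2=1$, and
$$f''+\sigma y^{-2}f=Uf,\qquad U=\frac{\Lambda}{(1-y)^2}-k^2,\qquad\Lambda=\Big(m+\frac n2-1\Big)^2-\frac14.$$
Let $u$ be $e^{ikt}$ times this eigenfunction, and put $N=\mathcal Nf$. Then $\mathcal Nu=Ne^{ikt}Y_m$. If $m\lesssim k$, then for every real $s$,
$$E[u](0)\ge k^2,\qquad\|\mathcal Nu\|_{H^s((-T,T)\times\Gamma)}\lesssim|N|k^s. \tag{7.1}$$

Suppose that $|U|\lesssim\ell^{-2}$ on $(0,\ell)$. By (2.2), $\tilde f=y^{-1/2-\nu}f$ satisfies $\sup_{(0,c\ell)}|\tilde f-N|\lesssim c^2\sup_{(0,c\ell)}|\tilde f|$. So for a small fixed $c>0$,
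$$|f(y)|\ge\tfrac12|N|\,y^{1/2+\nu}\qquad(0<y\le c\ell). \tag{7.2}$$

**Whispering gallery modes.** Let $m\to\infty$, take the lowest eigenvalue of degree $m$, and put $\ell=\Lambda^{-1/3}$. Hardy's inequality gives $k^2\ge\Lambda$. A test function supported in $\ell<y<2\ell$ gives $k^2\le\Lambda+C\ell^{-2}$. Hence $\ell\asymp k^{-2/3}$, and $|U|\lesssim\ell^{-2}$ on $(0,\ell)$.

By (7.2) and the normalization, $|N|^2\ell^{2+2\nu}\lesssim1$. That is,
$$|N|\lesssim k^{2(1+\nu)/3}=k^{1-q/3}.$$
By (7.1), inequality (1.3) with exponent $s$ forces $s\ge q/3$. Likewise (1.4) forces $r\le1-q/3$.

**Radial modes.** Let $m=0$, $k\to\infty$ and $\ell=1/k$. The function $e=|f'|^2+k^2|f|^2$ satisfies $|e'|\lesssim k^{-1}y^{-2}e$ on $(0,\frac12)$. By Gronwall's lemma and (7.2),
$$e(y)\gtrsim e(c/k)\gtrsim|N|^2k^q\qquad(c/k\le y\le\tfrac12).$$
Thus $E[u](0)\gtrsim|N|^2k^q$. By (7.1), inequality (1.3) with exponent $s$ forces $s\ge q/2$.

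Together these give $s\ge\max(q/2,q/3)=s_*$. ∎

## References

[AN] S. Agmon, L. Nirenberg, *Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space*, Comm. Pure Appl. Math. 20 (1967), 207–229.

[BBE] L. Baudouin, M. de Buhan, S. Ervedoza, *Global Carleman estimates for waves and applications*, Comm. Partial Differential Equations 38 (2013), 823–859.

[BM] H. Brezis, M. Marcus, *Hardy's inequalities revisited*, Ann. Scuola Norm. Sup. Pisa 25 (1997), 217–237.

[ESV] A. Enciso, A. Shao, B. Vergara, *Carleman estimates with sharp weights and boundary observability for wave operators with critically singular potentials*, J. Eur. Math. Soc. 23 (2021), 3459–3495.

[G] M. Gueye, *Exact boundary controllability of 1-D parabolic and hyperbolic degenerate equations*, SIAM J. Control Optim. 52 (2014), 2037–2054.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators IV*, Springer, 1985.

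[HKT] M. V. de Hoop, A. Kykkänen, E. Trélat, *Boundary observability for gas giant metrics*, arXiv:2605.11620.

[JS] V. K. Jena, A. Shao, *Observability for wave equations with critically singular potentials*, arXiv:2608.28132.

[S] A. Shao, *On Carleman and observability estimates for wave equations on time-dependent domains*, arXiv:1805.07859.

[T] D. Tataru, *On the regularity of boundary traces for the wave equation*, Ann. Scuola Norm. Sup. Pisa 26 (1998), 185–206.

[W] L. Wei, *Sharp observation time for wave equations with an inverse-square boundary potential*, arXiv:2610.39475.
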